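\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\claw}{K_{1,3}}
\newcommand{\Prb}{\mathbb P}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}

\title{A short proof of the $11/15$ bound for weighted bisections\\
of triangle-free subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Wu and Zeng, conjectured by
Gerke, Gutin, Yeo, and Zhou: apart from the claw, every triangle-free
subcubic graph with nonnegative edge weights has a bisection carrying
at least $11/15$ of the total weight. The Petersen graph shows that
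the constant is optimal. The proof combines one reduction at overfull
sets with the recoloring of a single vertex. It needs no separate
treatment of small cubic graphs, and the only theorem it quotes is
Edmonds' description of the matching polytope.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G$ be a finite graph with edge weights
$w:E(G)\to\mathbb R_{\geq0}$. A partition of $V(G)$ into two parts
\emph{cuts} the edges that have one end in each part, and its
\emph{weight} is the total weight of those edges. It is a
\emph{bisection} if the sizes of the parts differ by at most one.
We call $G$ \emph{subcubic} if all degrees are at most three and
\emph{cubic} if all degrees equal three. The \emph{claw} is $\claw$.

When the sizes of the parts are unrestricted, $4/5$ of the edges of a
triangle-free subcubic graph can be cut. This is due to Hopkins and
Staton \cite{HS} for cubic graphs and to Bondy and Locke \cite{BL} in
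general. In the weighted setting, Gutin and Yeo \cite{GY} reached the
constant $8/11$, and Hausmann \cite{H1} reached $15/19$.

For bisections of cubic graphs the optimal constant is $2/3$, by a
theorem of Bollob\'as and Scott \cite{BS}. Gerke, Gutin, Yeo, and Zhou
\cite{GGYZ1} extended this to weighted subcubic graphs; see
\cite{GGYZ3} for larger degrees. Forbidding triangles does not by
itself improve the constant, because of the claw. With the claw also
excluded, Gerke et al.\ \cite{GGYZ1,GGYZ2} obtained $613/855$ and
conjectured $11/15$, which they confirmed for bridgeless cubic graphs
in \cite{GGYZ2}. Wu and Zeng settled the conjecture.

\begin{theorem}[Wu and Zeng \cite{WZ}]\label{thm:main}
Let $G\not\cong\claw$ be a finite triangle-free subcubic graph with
nonnegative edge weights. Then some bisection of $G$ has at least
$11/15$ of the total edge weight. No larger constant has this property.
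\end{theorem}

Hausmann \cite{H2} has since proved the bound $15/19-O(1/n)$ for
graphs of order $n$. This is stronger for large $n$, but does not
cover all graphs in Theorem~\ref{thm:main}.

The proof in \cite{WZ} treats connected graphs by induction on bridge
blocks. Its longest part concerns the disjoint union of a claw and a
cubic graph. That part deals in turn with bridges, two-edge cuts, and
three-edge-connected graphs, and it needs special arguments for the
orders $6$, $8$, $10$, and $14$ and for the Petersen graph.

Our proof rests on two changes. First, we absorb a claw by
occasionally recoloring one fixed vertex according to its neighbors
(Section~\ref{sec:absorption}). What one edge at that vertex loses, the
other two gain, so the argument is the same for every order. Second,
we replace all considerations of connectivity by one reduction that
removes an overfull set (Section~\ref{sec:reduction}). A single
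coloring of graphs with two vertices of degree two serves both this
reduction and the only remaining configuration with a leaf.

Several ingredients come from earlier work, although we prove all that
we need. Contracting a matching and merging the resulting vertices in
pairs goes back to Gutin and Yeo \cite{GY} and Gerke et al.\
\cite{GGYZ1}. The saturation by extra edges and the seven-vertex
configuration in Section~\ref{sec:reduction} also appear in
\cite{GGYZ1}. From Wu and Zeng \cite{WZ} we take the formulation by
edge probabilities, Lemma~\ref{lem:quotient} (part of their
Lemma~3.4), the ways of coloring a claw (their Lemmas~6.1 and~8.5),
and the idea of coupling across a bridge (their Lemma~8.1).
Propositions~\ref{prop:balanced} and~\ref{prop:terminal} are
streamlined forms of their Lemmas~4.1--4.3 and~6.1. Coloring a vertex
after its neighbors is also the basic step in \cite{H1}.

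\paragraph{Notation and conventions.}
Put $\alpha=11/15$. From now on graphs may have parallel edges, counted
in the degrees, but no loops. For a vertex set $S$, let $e(S)$ be the
number of edges with both ends in $S$; an edge \emph{leaves} $S$ if
exactly one of its ends is in $S$. A \emph{coloring} gives each vertex
one of two colors, and it cuts an edge whose ends differ in color.
Two vertices of the same color \emph{agree}. To \emph{reverse} a set
is to exchange the two colors on it. A set or graph is \emph{balanced}
if it has equally many vertices of each color. A random coloring is
\emph{good} if it cuts each edge with probability at least $\alpha$.
It is a \emph{good random bisection} if, in addition, the graph is
always balanced.

\section{Global reduction to three colorings}
\label{sec:reduction}

A vertex set $S$ is \emph{overfull} if $|S|$ is odd and
$2e(S)>3(|S|-1)$. In a subcubic graph $G$, this says that $G[S]$ has
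one vertex of degree two and all others of degree three. In particular,
\begin{equation}\label{eq:overfull}
\text{a set of degree-three vertices left by exactly one edge is overfull.}
\end{equation}
Call a graph \emph{admissible} if it is triangle-free and subcubic,
has even order, and has no overfull set. A \emph{two-terminal graph}
is an admissible graph in which two vertices, the \emph{terminals},
have degree two and all others have degree three.

We need three colorings, which are constructed in
Sections~\ref{sec:terminals} and~\ref{sec:absorption}.

\begin{proposition}\label{prop:balanced}
Let $H$ be an admissible cubic graph, or a two-terminal graph whose
terminals have a common neighbor. Then $H$ has a good random bisection.
\end{proposition}

\begin{proposition}\label{prop:terminal}
Every two-terminal graph $H$, with terminals $x,y$, has a good random
coloring of the following kind. With probability $4/5$, the graph $H$
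is balanced. With probability $1/5$, the terminals agree and
$H-\{x,y\}$ is balanced. If $x,y$ are nonadjacent, then moreover they
agree with total probability at least $7/15$.
\end{proposition}

\begin{proposition}\label{prop:absorption}
Every nonempty simple admissible cubic graph has a good random coloring
whose color classes have equal sizes with probability $4/5$, and sizes
differing by two with probability $1/5$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove that \emph{every triangle-free subcubic graph of even order,
other than the claw, has a good random bisection}. The weighted bound
follows by taking expectations. For a graph of odd order, add an
isolated vertex first and delete it afterward. Optimality is
Proposition~\ref{prop:sharp}.

Take a counterexample of least order $n$. Deleting parallel copies of
edges, we may assume that it is simple. Then $n\geq6$, since on at most
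four vertices it would be a spanning subgraph of $K_{n/2,n/2}$. Add
edges for as long as the graph can be kept simple, triangle-free, and
subcubic. Then add parallel edges for as long as it can be kept
subcubic. The resulting graph $G$ is still a counterexample. Let $D$ be
its set of vertices of degree less than three. We have:
\begin{enumerate}[label=(\alph*)]
\item $D$ is independent, and any two of its vertices have a common
neighbor, since otherwise another edge would have been added.
\item If $G$ has a claw component, then $G$ is simple. Indeed, after
the first stage every vertex outside the claw had degree three, or it
could have been joined to a leaf of the claw.
\item $\sum_{v\in D}(3-d(v))$ is even, since $n$ is even.
\end{enumerate}

\medskip\noindent\emph{Step 1: $G$ has no overfull set.}

Suppose that $S$ is a minimal overfull set. Let $r$ be the vertex of
degree two in $G[S]$, and let $rx,ry$ be its edges there. If $x=y$,
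then $S\setminus\{r,x\}$ is overfull by \eqref{eq:overfull}, contrary
to minimality. So $H=G[S]-r$ is a two-terminal graph, and its terminals
$x,y$ are nonadjacent because $G$ is triangle-free. Color $H$ by
Proposition~\ref{prop:terminal}, and let $T$ be the event that $H$ is
not balanced.

The graph $G'=G-V(H)$ has smaller even order. It is joined to $H$ only
by $rx$ and $ry$, and it has at most one edge $f$ at $r$. There is a
random balanced coloring of $G'$ that cuts $f$ with probability at
least $8/15$ and every other edge with probability at least $\alpha$.
This follows from the choice of $n$ unless $G'$ is a claw. In a claw,
any one edge can be the only uncut edge of a balanced coloring, and we
choose $f$ with probability $7/15$ and each other edge with probability
$4/15$. Let $U$ be the event that $f$ exists and is uncut, so that
$\Prb(U)\leq7/15$.

Couple the colorings of $H$ and $G'$ so that one of the events $T,U$
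contains the other. Then combine them as follows.
\begin{itemize}
\item If $T$ occurs, reverse $H$ if necessary so that $x,y$ agree with
$r$, and then change the color of $r$. This balances $G$ and cuts both
$rx$ and $ry$.
\item Otherwise $G$ is already balanced. Choose one of $rx,ry$
uniformly, and reverse $H$ if necessary so that the chosen edge is cut.
\end{itemize}
Each of $rx,ry$ is cut with certainty when $x,y$ agree, and with
probability $1/2$ when they do not. Its cut probability is therefore at
least $\frac7{15}+\frac12\cdot\frac8{15}=\alpha$. The edge $f$ ends up
uncut precisely when exactly one of $T,U$ occurs, which has probability
$|\Prb(U)-\frac15|\leq\frac4{15}$. No other edge is affected. Thus $G$
has a good random bisection, a contradiction.

Hence $G$ is admissible. Applying \eqref{eq:overfull} to complements,
we also obtain:
\begin{enumerate}[label=(\alph*),start=4]
\item No set containing $D$ is left by exactly one edge.
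\end{enumerate}

\medskip\noindent\emph{Step 2: $D$ is the set of leaves of an induced claw.}

Proposition~\ref{prop:balanced} shows that $D\neq\varnothing$. If $D$
were a single vertex, it would have degree one by (c), contrary to (d).
So $|D|\geq2$.

Suppose that no vertex is adjacent to all of $D$. By (a), every vertex
of $D$ then has two distinct neighbors, and $|D|\geq3$. By (c),
$|D|\geq4$. The neighborhoods of the vertices of $D$ are pairwise
intersecting two-element sets with no common element, so their union
$R$ has three elements. The set $R$ is disjoint from $D$, has degree
sum nine, and receives $2|D|\geq8$ edges from $D$. Hence exactly one
edge leaves $D\cup R$, contrary to (d).

So some vertex $v$ is adjacent to all of $D$. If $|D|=2$, then by (c)
both vertices of $D$ have degree two or both have degree one. The first
case is excluded by Proposition~\ref{prop:balanced}, and the second by
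(d) applied to $D\cup\{v\}$. Thus $|D|=3$, and $Z=D\cup\{v\}$ induces a
claw with center $v$.

\medskip\noindent\emph{Step 3: coloring the claw.}

The graph $H=G-Z$ is nonempty and admissible. Each vertex of $D$ sends
at most one edge to $H$, so by (c) the number of edges leaving $Z$ is
zero or two. If it is zero, then $H$ is cubic, and simple by (b); color
it by Proposition~\ref{prop:absorption}. If it is two, write these
edges as $ax,by$ with $a,b\in D$. Here $x\neq y$, by (d) applied to
$Z\cup\{x\}$. So $H$ is a two-terminal graph; color it by
Proposition~\ref{prop:terminal}.

With probability $1/5$, one color has a surplus of two in $H$. Give
that color to $v$ and the other color to $D$. This balances $G$ and
cuts every edge meeting $Z$, because $x,y$, if present, have the
surplus color.

Otherwise $H$ is balanced. Color $Z$ so that exactly one vertex of $D$,
chosen uniformly, agrees with $v$. Then $G$ is balanced, and each edge
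of the claw is cut with probability $2/3$. If $ax,by$ are present,
choose one of them uniformly and reverse $Z$ if necessary so that it is
cut. The vertices $a,b$ agree with probability $1/3$ and disagree with
probability $2/3$. So, whatever the colors of $x,y$, both edges are cut
with probability at least $1/3$, and each is cut with probability at
least $\frac13+\frac12\cdot\frac23=\frac23$.

Altogether, each edge meeting $Z$ is cut with probability at least
$\frac15+\frac45\cdot\frac23=\alpha$. Thus $G$ has a good random
bisection, which is the final contradiction.
\end{proof}

\section{Random matchings and blocks}
\label{sec:blocks}

The following statement is the matching-polytope theorem applied to the
constant vector $1/k$. Parallel edges are handled by adding their
coordinates and, when their ends are matched, choosing one of them
uniformly.

\begin{theorem}[Edmonds \cite{E}]\label{thm:edmonds}
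Let $k$ be a positive integer. Suppose that a graph has maximum degree
at most $k$, and that $e(S)\leq k(|S|-1)/2$ for every vertex set $S$ of
odd size. Then it has a random matching that contains each edge with
probability exactly $1/k$.
\end{theorem}

We apply it once with $k=3$ and once with $k=5$.

\begin{lemma}\label{lem:matching}
An admissible graph has a random matching $M$ that contains each edge
with probability $1/3$. In a cubic graph, $M$ is perfect. In a
two-terminal graph, $M$ is perfect with probability $2/3$ and misses
exactly the two terminals with probability $1/3$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:edmonds} with $k=3$. A vertex of degree $d$ is
covered with probability $d/3$, and the number of uncovered vertices is
always even.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $Q$ be a simple graph of maximum degree at most four.
\begin{enumerate}[label=(\roman*)]
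\item $Q$ has a random matching that contains each edge with
probability $1/5$.
\item If both ends of an edge $h$ have degree at most three and
$j\in\{2,3\}$, then $Q$ has a random matching that contains $h$ with
probability $j/5$ and each other edge with probability $1/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
A set of odd size $m\geq3$ spans at most $3$ edges if $m=3$, and at most
$2m$ edges if $m\geq5$. Both bounds are at most $5(m-1)/2$, so
Theorem~\ref{thm:edmonds} gives (i).

For (ii), replace $h$ by $j$ parallel copies. All degrees are at most
five, and only odd sets containing both ends of $h$ need to be checked
again. In $Q$, such a set spans at most $3$, $8$, or $2m-1$ edges when
$m=3$, $m=5$, or $m\geq7$, respectively. (For $m=5$, count $h$, at most
four other edges at its ends, and at most three edges on the remaining
vertices.) With two more edges the total is still at most $5(m-1)/2$.
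Apply Theorem~\ref{thm:edmonds}, and note that a matching contains at
most one copy of $h$.
\end{proof}

Now let $M$ be any matching in a triangle-free subcubic graph. Its
\emph{cells} are the pairs of vertices matched by $M$ and the single
vertices missed by $M$. Let $Q$ be the simple graph on the cells in
which two cells are adjacent if an edge joins them. At most four edges
leave a cell, so Lemma~\ref{lem:quotient}(i) gives a random matching
$N$ of $Q$. Merge the two cells of each edge of $N$, and call the merged
sets and the remaining cells \emph{blocks}. A block induces a connected
triangle-free graph on at most four vertices, so it has exactly two
colorings that cut all its edges. Choose one of them uniformly,
independently for each block. We call the result the \emph{standard
coloring} for $M$.

Vertices in different blocks receive independent uniform colors, and
two given cells are merged with probability at most $1/5$. Hence:
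\begin{enumerate}[label=(S\arabic*)]
\item Every edge inside a cell is cut. In particular, the set of
vertices covered by $M$ is balanced.
\item An edge joining two cells is cut with probability exactly
$\frac15+\frac12\cdot\frac45=\frac35$.
\item Two vertices in different cells agree with probability at least
$2/5$, and disagree with probability at least $2/5$.
\end{enumerate}
Suppose that two adjacent cells are each left by at most three edges.
Taking $N$ from Lemma~\ref{lem:quotient}(ii) instead, we can
\emph{raise} the cut probability of the edges between them to exactly
$7/10$ or to exactly $4/5$, as we wish. This preserves (S1), and it
preserves (S2) for all other edges.

In the next two sections, $M$ is always the random matching of
Lemma~\ref{lem:matching}. Call an edge \emph{ordinary} if it is cut
whenever it lies in $M$, and is cut with conditional probability at
least $3/5$ otherwise. An ordinary edge is cut with probability at least
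\[
 \frac13+\frac23\cdot\frac35=\alpha .
\]

\section{Two-terminal constructions}
\label{sec:terminals}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
If $H$ is cubic, use the standard coloring for $M$. It is balanced, and
every edge is ordinary.

Now let the terminals $x,y$ have a common neighbor $a$. Let $F$ be the
set of all edges that join a terminal to a common neighbor of $x$ and
$y$. Consider the events that $M$ misses $x$ and $y$, that $M$ matches
$a$ with $x$, and that $M$ matches $a$ with $y$. They are disjoint and
each has probability at least $1/3$, so they exhaust all cases.

In the first case, use the standard coloring for the perfect matching
$M+xy$ of the triangle-free subcubic graph $H-F+xy$. The ends of an edge
of $F$ lie in different cells, so by (S3) that edge is cut with
probability at least $2/5$.

In the second case $M$ is perfect; let it match $y$ with $y'$. The cells
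$\{a,x\}$ and $\{y,y'\}$ are joined by $ay$. Each contains a terminal
and so is left by at most three edges. Use the standard coloring with
the edges between these cells raised to $4/5$. Since $a$ and $y'$ are
the only neighbors of $y$, every edge of $F$ lies inside one of the two
cells or joins them. The third case is symmetric.

All outcomes are balanced, and all edges outside $F$ are ordinary. For
an edge of $F$, there are three possibilities, each of probability
$1/3$: the edge lies in $M$; it does not, but $M$ is perfect; or $M$
misses the terminals. So it is cut with probability at least
$\frac13\bigl(1+\frac45+\frac25\bigr)=\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:terminal}]
\emph{Case 1: $x$ and $y$ are nonadjacent.}

If $M$ is perfect, use its standard coloring. Then $H$ is balanced, and
$x,y$ agree with probability at least $2/5$ by (S3). If $M$ misses $x$
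and $y$, add a new vertex $r$ adjacent to both, which creates no
triangle. Take the standard coloring for $M+rx$ and delete $r$. Then
$H-\{x,y\}$ is balanced. The terminals agree exactly when $ry$ is cut,
which has probability $3/5$ by (S2).

All edges of $H$ are ordinary. The graph $H$ fails to be balanced with
probability $\frac13\cdot\frac35=\frac15$, and the terminals agree with
probability at least $\frac15+\frac23\cdot\frac25=\frac7{15}$.

\medskip\noindent\emph{Case 2: $x$ and $y$ are joined by an edge $f$.}

With probability $2/3$, the matching $M$ either contains $f$ or misses
$x$ and $y$. Then use the standard coloring for $M\setminus\{f\}$, in
which $\{x\}$ and $\{y\}$ are cells, with $f$ raised to $7/10$. The
graph $H-\{x,y\}$ is balanced, and the terminals agree with probability
$3/10$.

Otherwise $M$ is perfect and avoids $f$, and we use its standard
coloring. If $x,y$ form a cell, through an edge parallel to $f$, then
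$f$ is cut. If not, their two cells are each left by at most three
edges, and we raise $f$ to $4/5$. Either way $H$ is balanced.

Thus $H$ fails to be balanced with probability
$\frac23\cdot\frac3{10}=\frac15$. The edge $f$ is cut with probability
at least $\frac23\cdot\frac7{10}+\frac13\cdot\frac45=\alpha$, and all
other edges are ordinary.
\end{proof}

\section{Claw absorption by recoloring one vertex}
\label{sec:absorption}

\begin{proof}[Proof of Proposition~\ref{prop:absorption}]
Fix a vertex $u$, sample the perfect matching $M$, and condition on it.
Let $v$ be the partner of $u$, and let $a,b$ be the other two neighbors
of $u$. The vertices $v,a,b$ are distinct and pairwise nonadjacent, so
they lie in three different cells. In the standard coloring, any two of
these cells are merged with probability at most $1/5$. Hence $v,a,b$
lie in three different blocks with some probability $p\geq2/5$.

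When they do, \emph{activate} $u$ with probability $2/(5p)$,
independently of the colors. So $u$ is activated with probability
exactly $2/5$. If $u$ is activated, choose one of $a,b$ uniformly and
give $u$ the color opposite to that of the chosen vertex.

Given activation, the colors of $v,a,b$ are independent and uniform,
and $u$ initially has the color opposite to that of $v$. The recoloring
therefore lowers the cut probability of $uv$ from $1$ to $1/2$, and
increases that of each of $ua,ub$ from $1/2$ to $3/4$. Given only $M$,
we obtain
\[
 \Prb(uv\text{ is cut})=1-\frac25\cdot\frac12=\frac45,
 \qquad
 \Prb(ua\text{ is cut})=\Prb(ub\text{ is cut})
 =\frac35+\frac25\cdot\frac14=\frac7{10}.
\]
Each edge at $u$ lies in $M$ with probability $1/3$, so it is cut with
probability
\[
 \frac13\cdot\frac45+\frac23\cdot\frac7{10}=\alpha .
\]
All other edges are ordinary. Finally, $u$ changes color exactly when
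$uv$ ends up uncut, which has probability $1/5$. In that event the
sizes of the color classes differ by two, and otherwise they are equal.
\end{proof}

\section{Sharpness}
\label{sec:sharpness}

The Petersen graph with unit weights is the extremal example, as
observed in \cite{GGYZ1}.

\begin{proposition}\label{prop:sharp}
Every bisection of the Petersen graph cuts at most eleven of its
fifteen edges.
\end{proposition}
\begin{proof}
The Petersen graph has twelve five-cycles, and each edge lies in four of
them. Every five-cycle contains an uncut edge, so at least three edges
are uncut. The two parts of a bisection of a cubic graph span equally
many edges. Hence the number of uncut edges is even, and so it is at
least four.
\end{proof}

\section*{Declaration on the Use of Generative AI}
This paper was written by an AI system. None of its proofs depends on a
computer calculation.

\end{document}
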